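# The Sizes of Qubit Unextendible Product Bases and Torus Cube Packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the possible sizes of an unextendible product basis of $n$ qubits. These are also the sizes of the non-extendible packings of unit cubes in the $n$-dimensional torus of side 2. We determine them exactly for every $n\ge 80$. Every size from $n+4$ to $2^n-6$ occurs. The only smaller sizes are $n+1$ and $n+3$ when $n$ is odd, and $n+2$ when $n\equiv 2 \pmod 4$. Our construction places small gadgets on at most six coordinates and obtains all other coordinates from a 1-factorization of a dense regular graph. This answers a question of Johnston for all but finitely many $n$.

## 1 Introduction

In 1999, Bennett, DiVincenzo, Mor, Shor, Smolin, and Terhal [3] introduced unextendible product bases in order to construct bound entangled states. An *unextendible product basis* (UPB) of $n$ qubits is a set of pairwise orthogonal product states in $(\mathbb C^2)^{\otimes n}$ such that no product state is orthogonal to all of them. The standard example is
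$$|000\rangle,\qquad |1{+}{-}\rangle,\qquad |{-}1{+}\rangle,\qquad |{+}{-}1\rangle .$$
We write $\Theta_n$ for the set of sizes of $n$-qubit UPBs, where complete bases are allowed. The same combinatorial objects describe the non-extendible cube packings of the torus, which were studied by Dutour Sikirić and Itoh [11].

Most early work concerned the least element of $\Theta_n$, which is at least $n+1$. In 2001, Alon and Lovász [1] showed that this bound is attained exactly when $n$ is odd (see also [10]). In 2006, Feng [12] used 1-factorizations to show that the minimum is $n+2$ when $n\equiv2\pmod 4$. In 2013, Johnston [14] gave a computer-assisted proof that it is $n+4$ when $n\ge 12$ is a multiple of 4.

In 2014, Johnston [15] took up the question of determining all of $\Theta_n$. He computed $\Theta_4$ and showed that $n+2\notin\Theta_n$ for odd $n$. He also showed that every size from a quadratic function of $n$ up to $2^n-6$ occurs. In 2018, Chen and Đoković excluded the size $2^n-5$ [5] and constructed many new sizes [4]. Further constructions are due to Wang and Chen [17] and, more recently, to Cheng and Chen [6]. For other local dimensions, see Wang [16] on the minimum size and Han, Zhang, Shi, and Zhang [13] on the set of all sizes.

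We prove the following, where $[a,b]$ denotes an interval of integers.

**Theorem 1.** *For every $n\ge 80$,*
$$\Theta_n=E_n\cup[\,n+4,\;2^n-6\,]\cup\{2^n-4,\;2^n\},\qquad 
E_n=\begin{cases}\{n+1,\,n+3\}& n\text{ odd},\\ \{n+2\}& n\equiv 2 \pmod 4,\\ \emptyset & n\equiv 0\pmod 4.\end{cases}$$

The gaps above $2^n-6$ are known, and we quote them. Our contribution is the exact description of the lower part of $\Theta_n$, including the sizes that are odd or congruent to 2 modulo 4. The theorem leaves finitely many values of $n$ untreated.

Our approach extends the counting argument of Alon and Lovász [1] and the constructions of Feng [12] and Johnston [14]. In those papers, a product state fails to be orthogonal to the whole set because each coordinate accounts for only a few states. We group the states into blocks and count blocks instead. This lets us add states without changing the count. Our arguments require no computer search.

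Section 2 fixes notation and lists the results we quote, and Section 3 restates the problem in terms of codes. We introduce gadgets in Section 4 and complete them to UPBs in Section 5. In Section 6 we exclude the remaining small sizes. We assemble the proof of Theorem 1 in Section 7 and close with open questions in Section 8. Appendix A contains the proofs of the standard facts of Section 3.

## 2 Preliminaries

**Codes.** Fix an infinite alphabet with a complementation $a\mapsto a'$ such that $a''=a$ and $a'\neq a$. Two words $u,v$ of length $n$ are *orthogonal* if $u_j=v_j'$ for some coordinate $j$. A *code* is a finite set of pairwise orthogonal words. It is *maximal* if no word is orthogonal to all of its members.

**Classes and Selections.** A *class* of coordinate $j$ is a nonempty set consisting of all words of the code that have a given letter at $j$. A *selection* is a choice of at most one class from each coordinate. A selection *covers* a set of words if the union of its classes contains that set.

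**Matchings.** All graphs are simple. A *1-factorization* of a graph is a partition of its edges into perfect matchings. We use two classical results. The first follows from Dirac's theorem on Hamilton cycles.

**Theorem 2** (Dirac [9]). *A graph with an even number $h$ of vertices and minimum degree at least $h/2$ has a perfect matching.*

**Theorem 3** (Chetwynd and Hilton [7]). *A regular graph with an even number $h$ of vertices and degree at least $6h/7$ has a 1-factorization.*

**Known Sizes.** We quote the following facts about $\Theta_n$.

**Theorem 4.**

1. *([2, 12, 15]) The set $\Theta_4$ contains $6,7,8,9,10,12$, and $16$.*
2. *([5, 15]) For $n\geq 3$, the set $\Theta_n$ contains none of $2^n-1$, $2^n-2$, $2^n-3$, and $2^n-5$.*

## 3 From Product Bases to Codes

The statements in this section are known. We prove them in Appendix A for completeness. Descriptions by words were used by Corrádi and Szabó [8] for cube tilings and by Chen and Đoković [4] for UPBs.

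### 3.1 Equivalent Formulations

**Proposition 1.** *A code is maximal if and only if no selection covers it.*

**Proposition 2.** *The following are equivalent:*

1. *$N\in\Theta_n$.*
2. *There is a maximal code with $N$ words of length $n$.*
3. *There is a packing of $N$ translates of $[0,1)^n$ in $(\mathbb R/2\mathbb Z)^n$ to which no further translate can be added.*

### 3.2 Reduction to Small Sizes

**Lemma 1** ([12, 15]). *If $N_1,N_2\in\Theta_{n}$, then $N_1+N_2\in\Theta_{n+1}$.*

Repeated use of this lemma gives all large sizes. We need only a weak form of Johnston's result.

**Lemma 2** ([15]). *For $n\ge7$, we have $[n^2,2^n-6]\cup\{2^n-4,2^n\}\subseteq\Theta_n$.*

Lemma 1 produces no element of $\Theta_n$ below $2n$. The next two sections construct the sizes up to $2n+5$ directly.

## 4 Gadgets

We now allow words to have blank positions. A blank belongs to no class and is not the complement of any letter. We also give each coordinate a *weight*, which is 1 or 2. The weight of a selection is the total weight of the coordinates that it uses.

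A *gadget* consists of a finite set of such words, a partition of the words into *blocks*, and a graph whose vertices are the blocks. In each coordinate, either all words of a block have letters or all have blanks. In the first case the coordinate *occupies* the block. We require three properties.

- **(G1)** Two distinct words in the same block, or in adjacent blocks, are orthogonal.
- **(G2)** The degree of a block equals the total weight of the coordinates that occupy it.
- **(G3)** A selection of weight $c$ covers at most $c$ blocks.

The *surplus* of a gadget is its number of words minus its number of blocks. Table 1 lists the gadgets that we use.

**Table 1.** The five gadgets.

| Gadget | Words | Blocks | Surplus | Weights of the coordinates | Blocks occupied by each coordinate |
|---|---|---|---|---|---|
| $T_0$ | 1 | 1 | 0 | none | none |
| $T_2$ | 4 | 3 | 1 | 1, 1 | 3, 3 |
| $T_3$ | 8 | 4 | 4 | 1, 1, 1 | 4, 4, 4 |
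| $T_5$ | 32 | 6 | 26 | 1, 1, 1, 1, 1 | 6, 6, 6, 6, 6 |
| $W$ | 6 | 5 | 1 | 2, 1, 1 | 5, 3, 3 |

### 4.1 Trees

The gadget $T_k$ has $k$ coordinates of weight 1 and one word for each string $x\in\{0,1\}^k$. The letter of this word at coordinate $i$ is the prefix $x_1\cdots x_i$. Two prefixes are complementary if they have the same length and differ exactly in their last bit. For $0\le s\le k$, the strings with exactly $s$ ones form a block. The graph on the $k+1$ blocks is complete.

**Lemma 3.** *For every $k\ge0$, $T_k$ is a gadget.*

*Proof.* Two strings give orthogonal words at the first position where they differ, which proves (G1). Every block has degree $k$ and is occupied by all $k$ coordinates, which proves (G2).

For (G3), we show by induction on $k$ that a selection of $c$ classes leaves uncovered words in at least $k+1-c$ blocks. This is clear if $c=0$, which includes the case $k=0$.

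Let $c\ge1$. Each class lies in one of the two halves $x_1=0$ and $x_1=1$. Take the selected class with the smallest coordinate, and let $H$ be the half that does not contain it. At most $c-1$ selected classes meet $H$, and all of them belong to the coordinates $2,\dots,k$. On these coordinates $H$ is a copy of $T_{k-1}$, and its blocks lie in distinct blocks of $T_k$. By induction, at least $k-(c-1)$ blocks contain an uncovered word. $\square$

### 4.2 The Wheel

The gadget $W$ has the six words below. The first coordinate has weight 2 and the other two have weight 1. A dot denotes a blank, and $a,a',b,b'$ are four distinct letters.
$$
\begin{array}{lcl@{\qquad\qquad}lcl}
u_0&=&(a,\ a,\ a) & v_0&=&(a',\ b,\ b)\\
u_1&=&(a,\ a',\ \cdot\,) & v_1&=&(a',\ b',\ \cdot\,)\\
u_2&=&(a,\ \cdot\,,\ a') & v_2&=&(a',\ \cdot\,,\ b')
\end{array}
$$
The words $u_0$ and $v_0$ form one block, the *hub*. Each other word is a block by itself. The hub is adjacent to the other four blocks, and $u_i$ is adjacent to $v_j$ for all $i,j\in\{1,2\}$.

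**Lemma 4.** *$W$ is a gadget.*

*Proof.* The first coordinate makes every $u_i$ orthogonal to every $v_j$. The other two make $u_0$ orthogonal to $u_1,u_2$ and make $v_0$ orthogonal to $v_1,v_2$. This gives (G1). The hub has degree $4=2+1+1$ and every other block has degree $3=2+1$, which gives (G2).

A class of the first coordinate covers exactly two blocks. Every other class is a single word, so adding it to a selection covers at most one further block. This gives (G3). $\square$

## 5 Completing the Gadgets

We place many gadgets on the same few coordinates. These are the coordinates $1,\dots,5$, each of weight 1, and possibly a coordinate $0$ of weight 2. To *place* a gadget, we assign its coordinates to distinct coordinates of the same weights and leave its words blank elsewhere. Different gadgets use disjoint sets of complementary pairs of letters.

### 5.1 The Completion Lemma

**Lemma 5** ("Completion Lemma"). *Suppose that the placed gadgets have $N$ words and $h$ blocks in total, where $h\ge56$ is even. Suppose also that*

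1. *each of the coordinates $1,\dots,5$ leaves an even number of blocks unoccupied, and this number is at least $14$;*
2. *coordinate $0$, if present, leaves a multiple of $4$ blocks unoccupied, and this number is at least $44$.*

*Then $N\in\Theta_{h-1}$ if coordinate $0$ is absent, and $N\in\Theta_{h-2}$ if it is present.*

*Proof.* Let $G$ be the disjoint union of the graphs of the gadgets. We fill the blanks and add edges to $G$, maintaining (G1) and (G2).

To *join* two disjoint sets of blocks in a coordinate, we take an unused pair of letters $a,a'$. We give $a$ to all words in the first set and $a'$ to all words in the second. We then add to $G$ all edges between the two sets. We only join sets with no previous edge between them.

*Step 1.* If coordinate $0$ is present, split its unoccupied blocks arbitrarily into $q$ sets of two. The number $q$ is even and at least 22. Call two of these sets compatible if $G$ has no edge between them. By (G2), every block involved has degree at most 5. So each set is compatible with at least $q-11\ge q/2$ others.

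By Theorem 2, we can match the sets into compatible pairs. Join each matched pair in coordinate $0$. Every block involved gains exactly two neighbors, so (G2) is preserved.

*Step 2.* Treat the coordinates $j=1,\dots,5$ in turn. Let $q$ be the number of blocks that $j$ does not occupy. By (G2), each of these blocks has degree at most 6. So it is nonadjacent to at least $q-7\ge q/2$ of the others. By Theorem 2, these blocks can be matched into nonadjacent pairs. Join the two blocks of each pair in coordinate $j$.

*Step 3.* No blanks remain, so $G$ is $k$-regular, where $k=7$ if coordinate $0$ is present and $k=5$ otherwise. Its complement is regular of degree $h-1-k\ge h-8\ge 6h/7$. By Theorem 3, the complement splits into $h-1-k$ perfect matchings. For each matching, add a coordinate of weight 1 and join the matched blocks in it.

The graph $G$ is now complete. By (G1), the $N$ words form a code. Its coordinates have total weight $h-1$. Hence its length is $h-2$ if coordinate $0$ is present and $h-1$ otherwise.

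It remains to prove maximality. Every class is either a class of one of the original gadgets or a *new* class created by a join. A new class in a coordinate of weight $w$ is a union of exactly $w$ blocks.

Consider a selection whose new classes have weight $c_0$, and whose classes from the $i$th gadget have weight $c_i$ for $i\ge1$. At most $c_0$ blocks meet a selected new class. Any other covered block is covered by classes of its own gadget. By (G3), the $i$th gadget has at most $c_i$ such blocks. So the selection covers at most $c_0+c_1+\cdots\le h-1$ blocks. By Proposition 1, the code is maximal. $\square$

### 5.2 Choosing the Gadgets

**Theorem 5.** *For $n\ge72$, we have $E_n\cup[n+4,2n+5]\subseteq\Theta_n$.*

*Proof.* If $n$ is odd, let $h=n+1$ and omit coordinate $0$. If $n$ is even, let $h=n+2$ and include coordinate $0$. In both cases $h\ge72$ is even, and Lemma 5 produces codes of length $n$.

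If $4\nmid n$, then $h$ copies of $T_0$ satisfy the hypotheses of Lemma 5, so $h\in\Theta_n$. Every other size in the statement has the form $h+s$ with $2\le s\le h+3$. Write
$$s=26y+r\quad\text{with } 2\le r\le27,\qquad r=4x+m\quad\text{with }2\le m\le5,$$
where $x,y\ge0$. Take $y$ copies of $T_5$, $x$ copies of $T_3$, and $m$ copies of $T_2$. If $4\mid n$, replace two of the copies of $T_2$ by copies of $W$. The total surplus is $s$.

Since $y\le(h+1)/26$ and $h\ge72$, the number of blocks so far is at most
$$6y+4x+3m+4=6y+r+2m+4\le \frac{3(h+1)}{13}+41\le h-14 .$$
Add copies of $T_0$ until there are $h$ blocks. There are then $h+s$ words, and at least 14 blocks are occupied by no coordinate.

Place each $T_5$ on the coordinates $1,\dots,5$ and each $T_3$ on $1,2,3$. These gadgets occupy an even number of blocks in every coordinate.

Each of the $m$ copies of $T_2$ or $W$ has two coordinates of weight 1, and it occupies three blocks in both. If $m$ is even, assign these two coordinates to $\{1,2\}$ for every copy. If $m$ is odd, use $\{1,3\}$ once, $\{2,3\}$ once, and $\{1,2\}$ for the other $m-2$ copies. Each coordinate of weight 1 is then used by an even number of these copies. Since $h$ is even, the first hypothesis of Lemma 5 holds.

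If $n\equiv2\pmod4$, then coordinate $0$ leaves all $h=n+2$ blocks unoccupied. If $4\mid n$, it occupies the ten blocks of the two wheels and leaves $n-8$. Both numbers are multiples of 4 and at least 44. Lemma 5 gives $h+s\in\Theta_n$. $\square$

## 6 Excluding Small Sizes

Throughout this section, $V$ is a maximal code of length $n$ and size $N=n+1+e$. We have $e\ge0$, since any $n$ words can be covered using one coordinate for each.

For $v\in V$, let $O_j(v)$ be the set of words of $V$ with the letter $v_j'$ at coordinate $j$. We say that $v$ *sees* $O_j(v)$. A class of size two is a *pair*, and a class of size three is a *triple*.

### 6.1 Structure of a Small Code

**Lemma 6.**

1. *If $S_1,\dots,S_t$ are disjoint nonempty subsets of classes from distinct coordinates, then $\sum_i(|S_i|-1)\le e$.*
2. *For every $v\in V$, there is a partition of $V\setminus\{v\}$ into $n$ nonempty sets $S_j\subseteq O_j(v)$, one for each coordinate. It satisfies $\sum_j(|S_j|-1)=e$.*

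*Proof.* If the sum in part 1 exceeds $e$, then at most $n-t$ words lie outside the sets $S_i$. The $n-t$ unused coordinates can cover these words one at a time, contradicting Proposition 1.

For part 2, assign each word other than $v$ to a coordinate at which it is orthogonal to $v$. If $t$ coordinates receive a word, then part 1 gives $n+e-t\le e$. So $t=n$, and the sum equals $e$. $\square$

By part 1, every class has at most $e+1$ words. By part 2, whenever a letter occurs in a coordinate, so does its complement. Hence every class is seen by some word, and every coordinate has an even number of classes. If $e\le2$, counting the words class by class gives
$$\text{the number of pairs in each coordinate is congruent to $N$ modulo 2.}\tag{1}$$

### 6.2 Sizes $n+1$ and $n+2$

The next statement is known [1, 14, 15], and it follows quickly from Lemma 6.

**Proposition 3.** *Let $n\ge11$. If $e=0$, then $N$ is even. If $e=1$, then $4\mid N$.*

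*Proof.* If $e=0$, there are no pairs, and (1) applies. Let $e=1$. By Lemma 6, every word sees a pair, and any two pairs from different coordinates intersect.

If $N$ is odd, then every coordinate has an odd number of pairs. It has exactly one, because a pair cannot meet three disjoint pairs. This pair is seen by exactly one word. So at most $n<N$ words see a pair, a contradiction.

Hence $N$ is even. Suppose that more than one coordinate contains a pair. Then each such coordinate has exactly two pairs, and these coordinates give distinct perfect matchings of the same four words. There are at most three such coordinates, and in each of them at most four words see a pair. Thus $N\le12$, a contradiction.

So all pairs lie in one coordinate. Every word sees a pair there, so all of its classes are pairs. Their number is even, and therefore $4\mid N$. $\square$

### 6.3 Size $n+3$

For $4\mid n$, the following theorem is contained in Johnston's result [14]. Our proof treats all large even $n$ together.

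**Theorem 6.** *If $n\ge75$ is even, then $n+3\notin\Theta_n$.*

*Proof.* Suppose that $e=2$ and $N$ is odd. Every class has at most three words, and by (1) every coordinate has an odd number of pairs. Call a class *large* if it is a pair or a triple.

*Case 1. Some coordinate $k$ has at least five large classes.*

Any set of at most four words misses one of these classes. By Lemma 6, the other coordinates therefore contain no triple, and pairs from two different ones always intersect. As in Proposition 3, each of these $n-1$ coordinates has exactly one pair, which is seen by exactly one word.

So at least $N-(n-1)=4$ words see no pair outside coordinate $k$. By Lemma 6, each of them sees a triple in coordinate $k$. A class is seen by at most three words, so coordinate $k$ has at least two triples. Each of its triples meets the pair of any other coordinate, again by Lemma 6. Thus it has exactly two triples.

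Now take any word $v$ and its partition from Lemma 6. The coordinates other than $k$ contribute at most 1 to the sum, so $|O_k(v)|\ge2$. Hence all classes of coordinate $k$ are large. Two are triples and the rest are pairs, so $N$ is even, a contradiction.

*Case 2. Every coordinate has at most four large classes.*

Put $\sigma_j=\sum_{v\in V}(|O_j(v)|-1)$. Lemma 6 gives
$$\sum_{j=1}^n\sigma_j\ge 2N=2n+6.\tag{2}$$
Two complementary classes of sizes $a$ and $b$ contribute $a(b-1)+b(a-1)$ to $\sigma_j$:

| $(a,b)$ | $(1,1)$ | $(1,2)$ | $(1,3)$ | $(2,2)$ | $(2,3)$ | $(3,3)$ |
|---|---|---|---|---|---|---|
| Contribution | 0 | 1 | 2 | 4 | 7 | 12 |

A coordinate without a triple has either one pair and $\sigma_j=1$, or three pairs and $\sigma_j\le5$.

*Claim 1. The sum of $\sigma_j-1$ over the coordinates with a triple is at most $24$.*

Such a coordinate has at most four large classes, and at least one of them is a pair. So $\sigma_j\le12+7=19$. This proves the claim if there is at most one such coordinate.

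Otherwise, let $C$ be a triple in coordinate $j$, and let $C'$ be a triple in any other coordinate. By Lemma 6, every class of coordinate $j$ has at most one word outside $C'$. In particular, $|C'\setminus C|=|C\setminus C'|\le1$. Every large class of coordinate $j$ other than $C$ is disjoint from $C$. So it is a pair and contains a word of $C'\setminus C$.

Coordinate $j$ does have a pair. It follows that $|C\cap C'|=2$, and that the large classes of coordinate $j$ are exactly $C$ and one pair $P$, with $P\supseteq C'\setminus C$. In particular, $\sigma_j\le7$.

Triples that pairwise share exactly two elements either lie in a common set of size four or all contain the same two elements. In the first case there are at most four triples. In the second, the triples other than $C$ contribute distinct words to $P$, so there are at most three triples. The sum is therefore at most $4\cdot6=24$.

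*Claim 2. At most $14$ coordinates have three pairs.*

We may assume that there are at least two such coordinates. Choose disjoint pairs $P$ and $P'$ from two of them, and put $Q=P\cup P'$. Consider any further coordinate with three pairs. By Lemma 6, each of its pairs meets $Q$.

We claim that two of its pairs have the form $\{a,x\}$ and $\{b,y\}$, where $a,b\in Q$ and $x,y\notin Q$, and where $Q\setminus\{a,b\}$ is $P$, $P'$, or the third pair. If one of its pairs lies inside $Q$, take the other two. Otherwise its pairs meet $Q$ in three distinct words, and two of these words form $P$ or $P'$. Take these two words as $a$ and $b$.

There are six possibilities for $\{a,b\}$. Suppose that three further coordinates give the same one, with pairs $\{a,x_i\}$ and $\{b,y_i\}$ for $i=1,2,3$. Then $x_i\neq y_l$ for some $i\ne l$, since otherwise $x_1=y_2=x_3=y_1$.

The sets $\{a,x_i\}$, $\{b,y_l\}$, and $Q\setminus\{a,b\}$ are disjoint. The last of them is $P$, $P'$, or a pair of the remaining one of the three coordinates. So we have three disjoint pairs from distinct coordinates, contrary to Lemma 6. Hence there are at most $6\cdot2$ further coordinates, which proves the claim.

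The two claims give $\sum_j\sigma_j\le n+24+14\cdot4=n+80$. By (2), we get $n\le74$, a contradiction. $\square$

## 7 The Full Set of Sizes

We first show by induction that
$$[\,n+4,\;149\cdot2^{n-72}\,]\subseteq\Theta_n\qquad\text{for all } n\ge72.\tag{3}$$
For $n=72$ this is Theorem 5. For $n>72$, the induction hypothesis and Lemma 1 give
$$[\,2n+6,\;149\cdot 2^{n-72}\,]\subseteq\Theta_n,$$
and Theorem 5 supplies $[n+4,2n+5]$.

Now let $n\ge80$. Then $149\cdot2^{n-72}\ge n^2$. So (3), Lemma 2, and Theorem 5 show that every size listed in Theorem 1 occurs.

Conversely, every element of $\Theta_n$ lies in $[n+1,2^n]$. Theorem 4 excludes the unlisted sizes above $2^n-6$. By Proposition 3, the size $n+1$ requires $n$ odd, and the size $n+2$ requires $n\equiv2\pmod4$. By Theorem 6, the size $n+3$ requires $n$ odd. The proof of Theorem 1 is complete. $\square$

## 8 Conclusions and Future Work

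We determined the sizes of the $n$-qubit unextendible product bases for all $n\ge80$. By Proposition 2, the same list gives the sizes of the non-extendible cube packings of the $n$-dimensional torus of side 2.

We did not optimize the constant 80. Some restriction on $n$ is necessary, since $7\in\Theta_4$ and $11\in\Theta_8$ [14, 15]. By Lemma 2 and Theorem 4, the only sizes $N$ left undecided here for $7\le n<80$ satisfy $N<n^2$. Explicit factorizations could replace Theorem 3 in much of this range.

For other local dimensions, a space $\mathbb C^d$ plays the role of a coordinate of weight $d-1$, with hyperplanes in place of classes. Gadgets of small surplus for such coordinates would be a first step toward the general size problem stated in [13].

## A Appendix

### A.1 Equivalent Formulations

*Proof of Proposition 1.* Suppose that $z$ is orthogonal to every word of the code. In each coordinate $j$ where the letter $z_j'$ occurs, select its class. This selection covers the code.

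Conversely, suppose that a selection covers the code. Let $z_j$ be the complement of the selected letter in each coordinate that the selection uses, and choose the other letters of $z$ arbitrarily. Then $z$ is orthogonal to every word of the code. $\square$

*Proof of Proposition 2.* A code uses finitely many letters, so it can be relabeled into any infinite alphabet with a complementation. By Proposition 1, relabeling preserves maximality.

Take as letters the one-dimensional subspaces of $\mathbb C^2$, with the orthogonal complement as complementation. Two product states are orthogonal exactly when two corresponding factors are. So the maximal codes are the UPBs.

Take instead $\mathbb R/2\mathbb Z$ with $a'=a+1$. The arcs $a+[0,1)$ and $b+[0,1)$ are disjoint exactly when $b=a'$. So the maximal codes are the non-extendible cube packings. $\square$

### A.2 Reduction to Small Sizes

*Proof of Lemma 1.* Let $V_1$ and $V_2$ be maximal codes of length $n$ and sizes $N_1$ and $N_2$. Append a letter $a$ to the words of $V_1$ and append $a'$ to the words of $V_2$. The result is a code.

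A class of the last coordinate misses one of the two parts entirely. A covering selection would have to cover that part using the first $n$ coordinates, which contradicts the maximality of $V_1$ or $V_2$. $\square$

*Proof of Lemma 2.* For odd $n$, take a 1-factorization of the complete graph on $n+1$ vertices. Use the vertices as words and the matchings as coordinates, and give the two ends of each edge their own pair of complementary letters. All classes are single words, so this code is maximal and $n+1\in\Theta_n$. By Lemma 1, every $\Theta_n$ therefore contains some $m_n\le2n$.

Theorem 4 and Lemma 1 give $2^n-4,\,2^n\in\Theta_n$ for all $n\ge4$. They also give $[12,26]\subseteq\Theta_5$, then $[24,58]\subseteq\Theta_6$, and then $[48,122]\subseteq\Theta_7$. This settles the case $n=7$.

Suppose that $n\ge7$ and $I=[n^2,2^n-6]\subseteq\Theta_n$. By Lemma 1, the set $\Theta_{n+1}$ contains
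$$I+m_n\supseteq[(n+1)^2,\,2^n-6],\qquad I+I=[2n^2,\,2^{n+1}-12],\qquad I+2^n=[2^n+n^2,\,2^{n+1}-6].$$
Since $2n^2\le2^n-5$ and $n^2\le 2^n-11$, these intervals cover $[(n+1)^2,2^{n+1}-6]$. $\square$
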